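\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{enumerate}
\usepackage{shuffle}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev,nameinlink]{cleveref}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\stan}{stan}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\lift}{\uparrow}

\newcommand{\sh}{\shuffle}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QSym}{\textnormal{QSym}}
\newcommand{\SSym}{\textnormal{SSym}}
\newcommand{\st}{\textnormal{st}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uu}{\mathsf{U}}
\newcommand{\dd}{\mathsf{D}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bL}{\overline{L}}

\newtheorem{theorem}{Theorem}[section]
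\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Classification of the Hopf algebras of permutation statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation statistic defines a Hopf quotient of the Malvenuto--Reutenauer algebra exactly when it is \emph{weakly bicompatible} in the sense of Tang. We classify these statistics. Apart from the peak set and the valley set, each of them comes from a plactic-like monoid through the construction of Hivert and Nzeutchap. Thus the standard sufficient condition for an equivalence relation on permutations to yield a Hopf algebra is also necessary, with exactly two exceptions. The other statistics form an uncountable family that can be generated one length at a time. As applications, we determine all commutative quotients of this kind, and we show that exactly five weakly bicompatible statistics have class sums that span subalgebras of the symmetric group algebras.
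\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By a \emph{permutation} we mean a finite word $\pi = \pi_1 \dotsm \pi_N$ whose letters are distinct real numbers. Its \emph{pattern} is the element of $S_N$ with the same relative order, and a \emph{statistic} is a function of the pattern. We only care about which permutations of equal length receive the same value, so a statistic amounts to an equivalence relation on each $S_N$.

The Malvenuto--Reutenauer Hopf algebra $\SSym$ \cite{MR} has a basis indexed by patterns, with a product given by shuffling and a coproduct given by cutting. Many Hopf algebras in combinatorics are obtained from it by identifying the basis elements on which some statistic agrees, or dually by summing over equivalence classes. Examples include the quasisymmetric functions $\QSym$, Stembridge's algebra of peaks $\Pi$ \cite{Stembridge}, and the Poirier--Reutenauer, Loday--Ronco, and Baxter Hopf algebras. Which statistics yield a Hopf algebra in this way?

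Two conditions are involved. For the product, the distribution of the statistic over the shuffles of $\pi$ and $\sigma$ must be determined by the classes of $\pi$ and $\sigma$ whenever all letters of $\pi$ lie below all letters of $\sigma$. This is a weak form of the \emph{shuffle compatibility} of Gessel and Zhuang \cite{GZ}. For the coproduct, the class of a permutation must determine the classes of its substrings. This is the \emph{substring compatibility} of Tang \cite{Tang}, who calls a statistic with both properties \emph{weakly bicompatible}.

Several general constructions of such statistics are known. Hivert and Nzeutchap \cite{HN} obtain one from any monoid congruence on words that respects standardization and restriction to intervals of the alphabet, as the plactic congruence does; see also \cite{Giraudo,Priez}. Reading \cite{Reading} uses lattice congruences of the weak order, Bergeron and Hohlweg \cite{BH} give sufficient conditions for colored permutations, and Tang \cite[Theorem 4.3]{Tang}, following a suggestion of Liu, generalizes dual Knuth equivalence. Marberg \cite{Marberg} gives necessary and sufficient conditions for relations on words. For packed words his criterion is an equality of counts, which plays the role that weak shuffle compatibility plays here. Towards a list of the actual solutions, Tang proved that the first nontrivial length of a weakly bicompatible statistic is a prime power. He conjectured that only four statistics remain under full shuffle compatibility, and showed that any further one would be trivial up to length $6$ \cite[Theorem 4.11, Conjecture 4.1, and Theorem 4.2]{Tang}.

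We solve the general problem. Call a substring-compatible statistic \emph{plactic-like} if equivalent permutations stay equivalent when a new largest or smallest letter is inserted at the same place in both. These are exactly the statistics of Hivert and Nzeutchap. Our main result (\cref{thm:main}) is that \emph{a statistic is weakly bicompatible if and only if it is plactic-like, the peak set, or the valley set}. The definition only asks for some class-preserving bijection between two sets of shuffles. The theorem says that, with two exceptions, the bijection that keeps all positions fixed will do. It gives an explicit procedure that produces all the other solutions (\cref{prop:levels}), of which there are uncountably many.

It follows that every quotient of $\SSym$ by a nontrivial statistic is isomorphic to $\Pi$ or maps onto $\QSym$ (\cref{cor:gap}). We also find the commutative quotients (\cref{cor:commutative}), and Tang's conjecture is a special case of this. Finally, we characterize Solomon's descent algebra and the peak and valley algebras by closure under the product of the symmetric group (\cref{cor:internal}).

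The main tool is to cut a permutation into two pieces that share one letter. This operation is dual to the $\#$ product studied by Aval, Novelli, and Thibon \cite{ANT}, and substring compatibility makes it well-defined on classes. Applied to a shuffle product, it relates the shuffles with a prescribed last letter to those with a prescribed first letter. Such half-shuffles were used in the study of statistics by Grinberg \cite{Grinberg}, who considered statistics compatible with them. We show instead that a nontrivial weakly bicompatible statistic identifying $12$ with $21$ must be incompatible with them, and that this can happen only at a peak or a valley. No computer calculation is used.

\Cref{sec:background} fixes notation. \Cref{sec:insertion} describes the plactic-like statistics. The classification is proved in \cref{sec:classification}, and its consequences are collected in \cref{sec:consequences}.

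\section{Weak bicompatibility} \label{sec:background}

All vector spaces are over $\Q$. Our terminology follows \cite{GZ,Tang}, except that we allow real letters so that there is always room for a new one.

\subsection{Permutations and statistics}

We write $|\pi|$ for the length of $\pi$ and $\pi\sigma$ for a concatenation. The prefix $\pi_1 \dotsm \pi_i$ is denoted by $\pi_{\le i}$, and the suffixes $\pi_{\ge i}$ and $\pi_{>i}$ are defined similarly. We let $\pi^-$ be $\pi$ without its last letter. The notation $\pi < \sigma$ means that all letters of $\pi$ are smaller than all letters of $\sigma$, and $\pi \sh \sigma$ is the set of interleavings of $\pi$ and $\sigma$. The symbols $\top$ and $\bot$ stand for a letter that is larger, respectively smaller, than all other letters of the word in which it appears. Every function on permutations that we consider depends only on the pattern.

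For a statistic $\st$, we write $\pi \sim \sigma$ if $|\pi| = |\sigma|$ and $\st(\pi) = \st(\sigma)$, and we let $[\pi]$ be the class of $\pi$. We write $\st \preceq \st'$, and say that $\st$ \emph{refines} $\st'$, if each class of $\st$ lies in a class of $\st'$. If the classes are the same, we write $\st \equiv \st'$ and do not distinguish the two statistics. The restrictions of $\st$ to length $N$ and to lengths at most $N$ are $\st_N$ and $\st_{\le N}$.

The \emph{descent word} of a nonempty permutation $\pi$ is the word of length $|\pi|-1$ whose $i^{\text{th}}$ letter is $\uu$ if $\pi_i < \pi_{i+1}$ and $\dd$ otherwise. The \emph{descent set} $\Des$ records this word. The \emph{peak set} $\Pk$ records the positions of its factors $\uu\dd$, and the \emph{valley set} $\Val$ those of its factors $\dd\uu$. The \emph{discrete statistic} $\dis$ records the whole pattern, and the \emph{trivial statistic} $\triv$ is constant. If $\Des \preceq \st$, then $\st$ is a \emph{descent statistic}, and we apply $\sim$ to descent words as well.

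We will often build a permutation from two overlapping pieces.

\begin{lemma} \label{lem:glue}
If the last $j$ letters of $\pi$ have the same pattern as the first $j$ letters of $\sigma$, then some permutation of length $|\pi|+|\sigma|-j$ begins with the pattern of $\pi$ and ends with the pattern of $\sigma$.
\end{lemma}

\begin{proof}
Apply to $\sigma$ an increasing bijection of $\mathbb{R}$ that takes its first $j$ letters to the last $j$ letters of $\pi$. Then perturb its other letters so that they do not occur in $\pi$.
\end{proof}

\subsection{The Hopf algebra of a statistic}

Let $\cH_\st$ be the vector space whose basis is the set of classes of $\st$, graded by length.

\begin{defn}[{\cite{Tang}}]
A statistic $\st$ is \emph{weakly shuffle-compatible} if the formula
\begin{equation} \label{eq:product}
[\pi][\sigma] = \sum_{\tau \in \pi \sh \sigma} [\tau] \qquad (\pi < \sigma)
\end{equation}
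gives a well-defined product on $\cH_\st$. It is \emph{substring-compatible} if $\pi \sim \sigma$ implies $\pi_i \dotsm \pi_j \sim \sigma_i \dotsm \sigma_j$ for all $i \le j$. It is \emph{weakly bicompatible} if it has both properties, and \emph{bicompatible} if in addition \eqref{eq:product} holds for all $\pi$ and $\sigma$ with no common letter.
\end{defn}

For a weakly bicompatible statistic, $\cH_\st$ is a Hopf algebra with coproduct
\begin{equation} \label{eq:coproduct}
\Delta[\pi] = \sum_{i=0}^{|\pi|} [\pi_{\le i}] \otimes [\pi_{>i}].
\end{equation}
In particular, $\cH_{\dis}$ is $\SSym$, whose basis we denote by $\{\cF_\pi\}$. The statistics $\Des$, $\Pk$, $\Val$, and $\triv$ are bicompatible, by work of Stanley \cite{Stanley} and Stembridge \cite{Stembridge}. Moreover, $\cH_{\Des} \cong \QSym$ and $\cH_{\Pk} \cong \Pi$ \cite[\S 3.4]{Tang}.

\begin{proposition} \label{prop:hopf}
The elements $\cF_\pi - \cF_\sigma$ with $\pi \sim \sigma$ span a Hopf ideal of $\SSym$ if and only if $\st$ is weakly bicompatible. This holds if and only if the sums of dual basis elements over the classes of $\st$ span a Hopf subalgebra of the graded dual of $\SSym$.
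\end{proposition}

\begin{proof}
The span is an ideal exactly when \eqref{eq:product} is well-defined, and a coideal exactly when \eqref{eq:coproduct} is. The terms of \eqref{eq:coproduct} have distinct bidegrees, so the latter condition says that $[\pi]$ determines the classes of all prefixes and suffixes of $\pi$. This is substring compatibility. A graded biideal of a connected graded Hopf algebra is a Hopf ideal, and the class sums span its annihilator.
\end{proof}

The \emph{reverse} of a permutation is obtained by reading it backwards, and its \emph{complement} by negating its letters. Composing a statistic with either operation preserves weak bicompatibility. Complementation exchanges $\uu$ with $\dd$, and hence $\Pk$ with $\Val$, so $\cH_{\Val} \cong \Pi$ too. Applying both operations reverses the descent word.

\section{Insertion compatibility} \label{sec:insertion}

For $0 \le i \le |\pi|$, put
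\[
\pi^{(i)} = \pi_{\le i} \top \pi_{>i} \qquad \text{and} \qquad \pi_{(i)} = \pi_{\le i} \bot \pi_{>i}.
\]

\begin{defn}
A statistic is \emph{insertion-compatible} if $\pi \sim \sigma$ implies $\pi^{(i)} \sim \sigma^{(i)}$ and $\pi_{(i)} \sim \sigma_{(i)}$ for all $i$. It is \emph{plactic-like} if it is both insertion-compatible and substring-compatible.
\end{defn}

\begin{example}
The statistics $\dis$, $\Des$, and $\triv$ are plactic-like. The peak set is not, since it identifies $12$ with $21$ but separates $132$ from $321$ and $231$ from $321$; the last pair is obtained from $12$ and $21$ by appending $\bot$. By symmetry, the valley set is not plactic-like either.
\end{example}

Suppose that $|\pi| = |\pi'|$ and $|\sigma| = |\sigma'|$. We say that a shuffle of $\pi$ and $\sigma$ \emph{corresponds} to a shuffle of $\pi'$ and $\sigma'$ if $\pi$ and $\pi'$ occupy the same positions in them.

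\begin{proposition} \label{prop:sufficient}
Every plactic-like statistic is weakly bicompatible.
\end{proposition}

\begin{proof}
Let $\pi < \sigma$. A shuffle of $\pi$ and $\sigma$ can be built from $\pi$ by repeatedly inserting a largest letter, and also from $\sigma$ by repeatedly inserting a smallest letter. So if either factor is replaced by an equivalent one, corresponding shuffles are equivalent.
\end{proof}

\subsection{Plactic-like monoids}

We next match our definition with the known constructions. For a word $u$ in the positive integers, let $\stan(u)$ be its standardization, in which equal letters are numbered from left to right. The \emph{content} of $u$ is its multiset of letters. A monoid congruence $\approx$ on words is \emph{good} \cite{HN,Priez} if
\begin{enumerate}[(G1)]
\item $u \approx v$ if and only if $u$ and $v$ have the same content and $\stan(u) \approx \stan(v)$;
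\item $u \approx v$ implies $u|_I \approx v|_I$ for each interval $I$, where $u|_I$ is the subword of letters in $I$.
\end{enumerate}
The plactic, hypoplactic, sylvester, and Baxter congruences are good.

The construction of \cite[\S 4.1]{Tang} starts from any substring-compatible statistic $\st'$. An \emph{$\st'$-move} rearranges the letters of a permutation whose values lie in some interval, in such a way that the subsequence they form keeps its $\st'$-class.

\begin{proposition} \label{prop:descriptions}
The following conditions on a statistic $\st$ are equivalent.
\begin{enumerate}[(i)]
\item $\st$ is plactic-like.
\item There is a good congruence $\approx$ such that, for all $N$ and all $\pi,\sigma \in S_N$, we have $\pi \sim \sigma$ if and only if $\pi^{-1} \approx \sigma^{-1}$.
\item There is a substring-compatible statistic $\st'$ such that $\sim$ is generated on each $S_N$ by $\st'$-moves.
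\end{enumerate}
\end{proposition}

\begin{proof}
Let $\iota(u) = \stan(u)^{-1}$, which lists the positions of $u$ in increasing order of their letters. If $u$ has $i$ letters that are at most $a$ and $j$ letters that are less than $a$, then $\iota(ua)$ and $\iota(au)$ are the patterns of $\iota(u)^{(i)}$ and $\iota(u)_{(j)}$. Also, $\iota(u|_I)$ is the pattern of a substring of $\iota(u)$ whose location depends only on $I$ and the content of $u$. Declare $u \approx v$ when $u$ and $v$ have the same content and $\iota(u) \sim \iota(v)$. By (G1), this is the only candidate for the congruence in (ii). The three formulas show that it is good if $\st$ is plactic-like. They also give the converse, because every insertion and every substring arises when $u$ has the letters $2,4,\dots,2N$.

Assume (iii). Then $\st$ is substring-compatible by \cite[Theorem 4.3]{Tang}. It is insertion-compatible because a move remains available after $\top$ or $\bot$ is inserted. Conversely, assume (i) and take $\st' = \st$. Moves preserve classes by insertion compatibility, and equivalent elements of $S_N$ are related by a single move on all their letters.
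\end{proof}

\subsection{Generating all plactic-like statistics}

From $\st_N$ we form two statistics on length $N+1$. Tang's \emph{lift} $\lift \st_N$ records the classes of the two substrings of length $N$. The statistic $\ins \st_N$ is given by the equivalence relation generated by the pairs $(\pi^{(i)},\sigma^{(i)})$ and $(\pi_{(i)},\sigma_{(i)})$, where $\pi \sim \sigma$ have length $N$. We call $\st_{\le N}$ plactic-like if the defining conditions hold for permutations of length at most $N$.

\begin{proposition} \label{prop:levels}
Suppose that $\st_{\le N}$ is plactic-like. Then $\ins \st_N \preceq \lift \st_N$, and an extension $\st_{\le N+1}$ is plactic-like if and only if
\[
\ins \st_N \preceq \st_{N+1} \preceq \lift \st_N.
\]
\end{proposition}

\begin{proof}
Deleting the first or last letter of $\pi^{(i)}$ leaves either $\pi$ or a proper substring of $\pi$ with $\top$ inserted. In both cases the class is determined by $[\pi]$ and $i$. The same holds for $\pi_{(i)}$, which proves the first claim. The two displayed refinements are the conditions that insertion compatibility and substring compatibility impose on length $N+1$.
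\end{proof}

The plactic-like statistics are therefore obtained by choosing, at each length, any element of an explicit nonempty interval in a lattice of set partitions. No choice leads to a dead end.

\begin{example} \label{ex:uncountable}
For $m \ge 4$, let $\alpha_m = 1\,m\,3\,4 \dotsm (m-1)\,2$, and let $\beta_m$ be obtained from it by exchanging $1$ and $2$. Corresponding proper substrings of these permutations have equal patterns. Given $E \subseteq \{4,5,\dots\}$, we can thus define a plactic-like statistic by taking $\st_m$ to be $\ins \st_{m-1}$, with the classes of $\alpha_m$ and $\beta_m$ merged if $m \in E$.

We claim that $\alpha_N$ is alone in its class of $\ins \st_{N-1}$. Each generating move of that relation exchanges two letters $y$ and $y+1$. It requires, for some $4 \le m < N$, that the letters $y+2,\dots,y+m-1$ appear between them and not in increasing order. In $\alpha_N$ the second requirement forces $y+m-1 = N$, so $2 \le y \le N-3$. But then $N$ does not appear between $y$ and $y+1$. Hence each merge lowers the number of classes, and distinct sets $E$ give Hopf algebras with distinct Hilbert series.
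\end{example}

\section{Characterizing weakly bicompatible permutation statistics} \label{sec:classification}

This section proves our main result.

\begin{theorem} \label{thm:main}
A permutation statistic $\st$ is weakly bicompatible if and only if $\st$ is plactic-like, $\st \equiv \Pk$, or $\st \equiv \Val$.
\end{theorem}

We have already seen that these statistics are weakly bicompatible. For the converse, fix a weakly bicompatible statistic $\st$ and put $x = [1] \in \cH_\st$.

\subsection{Statistics that refine the descent set}

The case $12 \not\sim 21$ is short. It rests on the following observation of Tang.

\begin{lemma}[{\cite[Lemma 4.4]{Tang}}] \label{lem:distinct}
For each $\pi$, the permutations $\pi^{(i)}$ have distinct descent words, and so do the permutations $\pi_{(i)}$.
\end{lemma}

\begin{proof}
Let $i<j$, and let $\omega$ be the descent word of $\pi_{i+1} \dotsm \pi_j$. In positions $i+1,\dots,j+1$, the permutations $\pi^{(i)}$ and $\pi^{(j)}$ have descent words $\dd\omega$ and $\omega\uu$, which contain different numbers of $\dd$'s. The second claim follows by complementation.
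\end{proof}

\begin{proposition} \label{prop:separate}
If $12 \not\sim 21$, then $\st \preceq \Des$ and $\st$ is plactic-like.
\end{proposition}

\begin{proof}
Substrings of length $2$ show that $\st \preceq \Des$. Let $\pi \sim \sigma$. Since $[\pi]x = [\sigma]x$, each $\pi^{(i)}$ is equivalent to some $\sigma^{(j)}$. Then $\sigma^{(j)}$, $\pi^{(i)}$, and $\sigma^{(i)}$ have the same descent word, so $j=i$ by \cref{lem:distinct}. The equation $x[\pi] = x[\sigma]$ gives $\pi_{(i)} \sim \sigma_{(i)}$ in the same way.
\end{proof}

\subsection{A criterion for descent statistics}

To recognize a descent statistic, it is enough to examine the last letter.

\begin{lemma} \label{lem:criterion}
Suppose that, for every permutation $Am$ with $A$ nonempty and $m$ a letter, the class $[Am]$ depends only on the pattern of $A$ and on whether $m$ exceeds the last letter of $A$. Then $\st$ is a descent statistic.
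\end{lemma}

\begin{proof}
We prove the following statement by induction on $s \ge 1$: two permutations of length greater than $s$ are equivalent if they have the same descent word, and the same pattern once their last $s$ letters are deleted. The case $s=1$ is the hypothesis, and the lemma follows by taking $s$ to be one less than the length.

Assume the statement for $s$. Let $Tb\sigma$ and $T'b'\sigma'$ have the same descent word, where $T$ and $T'$ are nonempty with the same pattern, $b$ and $b'$ are letters, and $|\sigma| = |\sigma'| = s$. Then $Tb \sim T'b'$. Choose $\tau$ with the same descent word as $\sigma$, lying above both $Tb$ and $T'b'$ if $b<\sigma_1$, and below both otherwise. By induction, $Tb\sigma \sim Tb\tau$ and $T'b'\sigma' \sim T'b'\tau$.

By weak shuffle compatibility, $Tb \sh \tau$ and $T'b' \sh \tau$ give the same multiset of classes. Corresponding shuffles have the same descent word. In each pair other than $Tb\tau$ and $T'b'\tau$, the letters $b$ and $b'$ are among the last $s$, so the two shuffles are equivalent by induction. Cancelling these pairs leaves $Tb\tau \sim T'b'\tau$.
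\end{proof}

\subsection{The first nontrivial length}

For the rest of this section, assume that $12 \sim 21$ and that $\st$ is not trivial. Let $n \ge 3$ be the least length with more than one class. Since $x^N = \sum_{\pi \in S_N} [\pi]$ for all $N$, every permutation $W$ of length $n-1$ satisfies $[W] = x^{n-1}/(n-1)!$. Therefore
\begin{equation} \label{eq:uniform}
[W]x = x[W] = \frac{1}{(n-1)!} \sum_{\pi \in S_n} [\pi] \qquad (|W| = n-1).
\end{equation}

\begin{lemma} \label{lem:constant}
Let $g$ be a vector-valued function on permutations of length $N \ge 2$ such that $\sum_{i=0}^{N-1} g(W_{(i)})$ is the same for all $W$ of length $N-1$. If $g(\pi)$ depends only on the pattern of $\pi^-$, or only on the pattern of $\pi_{>1}$, then $g$ is constant.
\end{lemma}

\begin{proof}
By reversal, it suffices to treat the first case. Suppose that $g(\pi) = h(\pi_{\le j})$ for some function $h$ and some $1 \le j \le N-1$. The terms of the sum with $i \ge j$ contribute $(N-j)h(W_{\le j})$, and the other terms depend only on the pattern of $W_{\le j-1}$. So $g(\pi)$ depends only on the pattern of $\pi_{\le j-1}$. Now descend from $j = N-1$ to $j=1$.
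\end{proof}

We measure the influence of the end letters of a permutation by the differences
\[
\varphi(\pi) = [\pi] - [\pi^-\top], \qquad
\chi(\pi) = [\pi] - [\pi^-\bot], \qquad
\psi(\pi) = [\pi] - [\top\pi_{>1}].
\]

\begin{lemma} \label{lem:nonzero}
None of $\varphi$, $\chi$, and $\psi$ vanishes identically on length $n$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:uniform} and \cref{lem:constant} would make $\pi \mapsto [\pi]$ constant on length $n$.
\end{proof}

\begin{lemma} \label{lem:ends}
At least one of the functions $u \mapsto [u\bot]$ and $u \mapsto [u\top]$ is nonconstant on permutations $u$ of length $n-1$.
\end{lemma}

\begin{proof}
Suppose that they have the constant values $K_\bot$ and $K_\top$. Computing $[W]x$ with $W$ decreasing gives $(n-1)K_\bot + K_\top$. Computing $x[W]$ with $W$ increasing gives $(n-1)K_\top + K_\bot$. These are equal by \eqref{eq:uniform}, and $n \ge 3$, so $K_\bot = K_\top$. But every class of length $n$ occurs on the right side of \eqref{eq:uniform}, so there is only one such class, a contradiction.
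\end{proof}

The next three subsections prove the following proposition, which is the main step.

\begin{proposition} \label{prop:key}
Suppose that $u \mapsto [u\bot]$ is nonconstant on length $n-1$. Then $\st$ is a descent statistic, and for every word $\omega$ in $\uu$ and $\dd$,
\begin{equation} \label{eq:ends}
\omega\dd\dd \sim \omega\dd\uu \qquad \text{and} \qquad \uu\uu\omega \sim \dd\uu\omega.
\end{equation}
\end{proposition}

\subsection{Overlapping cuts}

For $P<u$, let $R(P,u)$ be the sum of $[\tau]$ over the shuffles $\tau \in P \sh u$ whose last letter comes from $u$, and let $\bR(P,u)$ be the sum over those whose last letter comes from $P$. Define $L(P,u)$ and $\bL(P,u)$ in the same way using the first letter. These four sums are functions of the patterns of $P$ and $u$, though not necessarily of their classes. Unless $P$ and $u$ are both empty,
\begin{equation} \label{eq:halves}
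R(P,u) + \bR(P,u) = L(P,u) + \bL(P,u) = [P][u].
\end{equation}

By substring compatibility, the \emph{overlapping cut}
\[
\Gamma_p[\pi] = [\pi_{\le p}] \otimes [\pi_{\ge p}] \qquad (1 \le p \le |\pi|)
\]
is a well-defined linear map on each homogeneous component of $\cH_\st$ of degree at least $p$. Sort the shuffles of $P$ and $u$ by the source of their $p^{\text{th}}$ letter and by the number $i$ of letters of $P$ among the first $p$. This gives
\begin{equation} \label{eq:cut}
\begin{split}
\Gamma_p([P][u]) = {} & \sum_{i<p} R(P_{\le i}, u_{\le p-i}) \otimes L(P_{>i}, u_{\ge p-i}) \\
& + \sum_{i>0} \bR(P_{\le i}, u_{\le p-i}) \otimes \bL(P_{\ge i}, u_{>p-i}),
\end{split}
\end{equation}
where both sums are restricted to $0 \le i \le |P|$ and $0 \le p-i \le |u|$.

Now assume the hypothesis of \cref{prop:key}. Let $k$ be the least length on which one of the functions $R(P,\cdot)$ and $L(P,\cdot)$ is nonconstant for some $P$. If $|u|<n$, then $[P][u]$ depends on $u$ only through its length. Also, $\bR(P,u) = [u\bot]$ when $|P|=1$. So \eqref{eq:halves} shows that $k$ exists, that
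\[
2 \le k \le n-1,
\]
and that all four sums are independent of $u$ on each length less than $k$. Fix $u$ and $u'$ of length $k$ such that the functions
\[
\rho(P) = R(P,u) - R(P,u') \qquad \text{and} \qquad \lambda(P) = L(P,u) - L(P,u')
\]
are not both identically zero. Since $u \sim u'$, both vanish when $P$ is empty, and the analogous differences for $\bR$ and $\bL$ are $-\rho$ and $-\lambda$.

In what follows, $A$ denotes a nonempty permutation with last letter $a$, $B$ denotes a nonempty permutation with first letter $b$, and $M$ denotes a permutation of length $k-1$. Any permutation of length greater than $k$ can be written as $AMb$, and also as $aMB$.

\begin{lemma} \label{lem:factor}
Neither $\rho$ nor $\lambda$ is identically zero. Moreover, there is a $\Q$-valued function $c$ on patterns of length $k+1$ such that, for all permutations $AMb$ and $aMB$,
\begin{equation} \label{eq:factor}
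\varphi(AMb) = c(aMb)\,\rho(A) \qquad \text{and} \qquad \psi(aMB) = -c(aMb)\,\lambda(B).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:cut} with $P = AMB$ and $p = |A|+k$ to the equation $[P][u] - [P][u'] = 0$. By minimality of $k$, a term cancels unless one of its tensor factors involves all $k$ letters of $u$ or $u'$. Four terms remain, and they are distinct because $k \ge 2$. In the first sum, $i = |A|$ and $i = p-1$ give
\[
\rho(A) \otimes [\top MB] \qquad \text{and} \qquad [AM\top] \otimes \lambda(B).
\]
In the second sum, $i=|A|$ and $i=p$ give
\[
-\rho(A) \otimes [aMB] \qquad \text{and} \qquad -[AMb] \otimes \lambda(B).
\]
Thus every permutation $AMB$ satisfies
\begin{equation} \label{eq:rankone}
\rho(A) \otimes \psi(aMB) + \varphi(AMb) \otimes \lambda(B) = 0.
\end{equation}

Suppose that $\rho(A) \ne 0$. By \cref{lem:nonzero}, some $aMB$ of length $n>k$ has $\psi(aMB) \ne 0$. Gluing these two patterns along the letter $a$ by \cref{lem:glue}, we see from \eqref{eq:rankone} that $\lambda(B) \ne 0$. Symmetrically, if $\lambda$ is not identically zero, then neither is $\rho$. This proves the first claim.

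Fix a pattern $\theta$ of length $k+1$. Consider the patterns $AMb$ that end with $\theta$ and have $\rho(A) \ne 0$, and the patterns $aMB$ that begin with $\theta$ and have $\lambda(B) \ne 0$. By \cref{lem:glue}, both families are nonempty, and any member of the first can be glued along $\theta$ to any member of the second. For each such pair, \eqref{eq:rankone} gives a scalar $\kappa$ with
\[
\varphi(AMb) = \kappa\,\rho(A) \qquad \text{and} \qquad \psi(aMB) = -\kappa\,\lambda(B).
\]
This scalar is determined by either member of the pair alone, so it is the same for all pairs. Call it $c(\theta)$. Finally, if $\rho(A) = 0$, then extending $AMb$ to $AMB$ with $\lambda(B) \ne 0$ shows that $\varphi(AMb) = 0$. Likewise, $\lambda(B) = 0$ implies $\psi(aMB) = 0$. So \eqref{eq:factor} holds in all cases.
\end{proof}

\begin{example}
For $\st = \Pk$ we have $n=3$ and $k=2$. Take $u = 21$ and $u' = 12$. If $A$ has descent word $\omega$, then $\rho(A)$ is the class of $\omega\uu\dd$ minus the class of $\omega\uu\uu$. The function $c$ equals $1$ on $132$ and $231$, and $0$ on the other four patterns.
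\end{example}

\subsection{Reduction to descent statistics}

By \eqref{eq:factor}, the last letter of a permutation affects its class only through comparisons with the preceding $k$ letters. A second use of \eqref{eq:cut} will reduce this to a single comparison.

For a vector-valued function $Y$ on permutations of length $j$, put $\partial Y(v) = Y(v) - Y(v^-\top)$. If $j>k$, we call $Y$ \emph{split} when $\partial Y(v)$ depends only on the patterns of the first $j-k$ letters and of the last $k+1$ letters of $v$. We use three facts.
\begin{enumerate}[(S1)]
\item The function $v \mapsto [v]$ is split on every length $j>k$, by \eqref{eq:factor}.
\item Sums of split functions, and their images under linear maps, are split.
\item Let $Y$ be split on length $j$, let $J \ge j$, and let $X$ be a function on length $J$ that depends only on the pattern of the first $J-k$ letters. Then $w \mapsto X(w) \otimes Y(w_{>J-j})$ is split on length $J$.
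\end{enumerate}
For (S3), note that applying $\partial$ to this function gives $X(w) \otimes \partial Y(w_{>J-j})$.

\begin{lemma} \label{lem:descent}
The statistic $\st$ is a descent statistic.
\end{lemma}

\begin{proof}
Write $L_P$ for $L(P,\cdot)$. We first prove two statements together by induction on $|P|$.
\begin{enumerate}[(i)]
\item $L_P$ is split on every length $j>k$.
\item If $P$ is nonempty, $p \ge 2$, and $j \ge k$, then
\[
Z(w) = \chi(w_{\le p}) \otimes L_P(w_{\ge p})
\]
is split on length $J = p+j-1$.
\end{enumerate}
If $P$ is empty, then (i) is (S1). Let $P$ be nonempty. For all shorter $P'$, the function $L(P',\cdot)$ is split on lengths greater than $k$ by induction, and so is $\bL(P',\cdot)$ by \eqref{eq:halves}, (S1), and (S2).

To prove (ii), expand the split function $w \mapsto \Gamma_p([P][w])$ by \eqref{eq:cut}. Exactly two terms involve all of $P$ in their second factor, namely $i=0$ in the first sum and $i=1$ in the second. They add up to
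\begin{align*}
&[w_{\le p}] \otimes L(P,w_{\ge p}) + [w_{\le p-1}\bot] \otimes \bL(P,w_{\ge p}) \\
&\qquad = Z(w) + [w_{\le p-1}\bot] \otimes [P][w_{\ge p}].
\end{align*}
Observe that $p-1 \le J-k$. If $j>k$, the last summand is split by (S1)--(S3). If $j=k$, it is split because $[w_{\ge p}]$ is constant. In every other term of the expansion, the first factor depends only on the pattern of $w_{\le p-1}$. The second factor is $L$ or $\bL$, evaluated on a proper suffix of $P$ and on a suffix of $w$ of length at least $j+1>k$. These terms are split by (S3). Hence $Z$ is split by (S2). Since $j \ge 2$, we also have
\begin{equation} \label{eq:dZ}
\partial Z(w) = \chi(w_{\le p}) \otimes \partial L_P(w_{\ge p}).
\end{equation}

To deduce (i), take $j>k$ and $p=n$, and use \cref{lem:nonzero} to fix $C$ of length $n$ with $\chi(C) \ne 0$. Given $v$ of length $j$, form $w$ by prepending $n-1$ letters so that $w_{\le n}$ has the pattern of $C$. Choose these letters so close to $v_1$ that they compare with $v_2,\dots,v_j$ just as $v_1$ does. Then the pattern of $w_{\le J-k}$ is determined by that of $v_{\le j-k}$, and $w$ and $v$ have the same last $k+1$ letters. As $Z$ is split and $\partial Z(w) = \chi(C) \otimes \partial L_P(v)$, the function $L_P$ is split. This completes the induction.

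\medskip

We now use (ii) with $j=k$. By \cref{lem:factor}, we can choose $P$ with $\lambda(P) \ne 0$. Then $P$ is nonempty and $L_P$ is nonconstant on length $k$. Let $|W| = k-1$, and let $q$ be a letter with $P<q<W$. Sorting by whether the first letter is $q$ or $W_1$, we get
\[
\sum_{v \in q \sh W} L(P,v) = \bL(qP,W) + \sum_{P' \in P \sh q} L(P',W).
\]
The right side is independent of $W$ by minimality of $k$. So \cref{lem:constant} provides a permutation $v$ of length $k$ with $\partial L_P(v) \ne 0$.

Let $Am$ be any permutation of length $p \ge 2$, where $m$ is a letter. Form $w$ by appending $k-1$ letters so that $w_{\ge p}$ has the pattern of $v$, choosing them so close to $m$ that they compare with the letters of $A$ just as $m$ does. The first $J-k$ letters of $w$ form $A$. The pattern of its last $k+1$ letters is determined by whether $a<m$. By (ii) and \eqref{eq:dZ}, the tensor $\chi(Am) \otimes \partial L_P(v)$ therefore depends only on the pattern of $A$ and on whether $a<m$. The same is then true of $[Am] = \chi(Am) + [A\bot]$, and \cref{lem:criterion} applies.
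\end{proof}

\subsection{The support of \texorpdfstring{$c$}{c}}

The same function $c$ appears in both halves of \eqref{eq:factor}. For a descent statistic, this forces $k=2$.

\begin{proof}[Proof of \cref{prop:key}]
By \cref{lem:descent}, it remains to prove \eqref{eq:ends}. We claim that $\varphi$ vanishes on every permutation whose descent word has the form $\omega\uu\dd^j$ with $0 \le j \le k-2$. We use induction on $j$. The case $j=0$ holds because $\st$ is a descent statistic. For $j \ge 1$, let $P$ have descent word $\omega$, and let $v$ be decreasing of length $j+1$ with $P<v$. Since $j+1<k$,
\[
0 = R(P,v) - R(P,v^-\top) = \sum_\tau \varphi(\tau),
\]
where $\tau$ runs over the shuffles of $P$ and $v$ that end with a letter of $v$. If $\tau \ne Pv$, then at most $j$ letters follow the last letter of $P$. The descent word of $\tau$ then ends with $\uu\dd^i$ for some $i<j$, so $\varphi(\tau) = 0$. Hence $\varphi(Pv) = 0$, which proves the claim.

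Thus, if $|\pi|>k$ and $\varphi(\pi) \ne 0$, the descent word of $\pi$ ends with $\dd^{k-1}$. The reversed argument, with $L$ in place of $R$, shows that if $|\pi|>k$ and $\psi(\pi) \ne 0$, then it begins with $\uu^{k-1}$.

Suppose that $c(\theta) \ne 0$; such a pattern exists by \cref{lem:nonzero} and \eqref{eq:factor}. By \cref{lem:glue,lem:factor}, $\varphi$ is nonzero on a permutation ending with $\theta$, and $\psi$ is nonzero on one beginning with $\theta$. So the descent word of $\theta$, which has length $k$, begins with $\uu^{k-1}$ and ends with $\dd^{k-1}$. It follows that $k=2$ and that this word is $\uu\dd$. By \eqref{eq:factor}, $\varphi$ vanishes on permutations with descent word $\omega\dd\dd$, and $\psi$ vanishes on those with descent word $\uu\uu\omega$. These are the relations \eqref{eq:ends}.
\end{proof}

\subsection{The two exceptions}

The relations \eqref{eq:ends} concern the ends of a descent word. Shuffling carries them into the interior.

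\begin{lemma} \label{lem:peak}
If $\st$ is a descent statistic satisfying \eqref{eq:ends}, then $\Pk \preceq \st$.
\end{lemma}

\begin{proof}
We show by induction on $|\beta|$ that
\begin{equation} \label{eq:interior}
\alpha\dd\dd\beta \sim \alpha\dd\uu\beta \qquad \text{whenever $\beta$ is empty or begins with $\uu$}.
\end{equation}
The case of empty $\beta$ is in \eqref{eq:ends}. Let $\beta = \uu\gamma$. Choose $T$, $T'$, and $\tau$ with descent words $\alpha\dd\dd$, $\alpha\dd\uu$, and $\gamma$, such that $T<\tau$ and $T'<\tau$. Then $[T][\tau] = [T'][\tau]$, and we compare corresponding shuffles. If the last two letters of $T$ are not adjacent in the shuffle, the two descent words are equal. If they are adjacent, then the first of them is preceded by a larger letter, and the second is followed only by letters of $\tau$. So the descent words are $\alpha'\dd\dd\beta'$ and $\alpha'\dd\uu\beta'$, where $\beta'$ is empty or begins with $\uu$. We have $|\beta'|<|\beta|$ except for the pair $T\tau$ and $T'\tau$. Cancelling all other pairs proves \eqref{eq:interior}.

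Using \eqref{eq:interior}, we can change all but the first letter of each maximal run of $\dd$'s into $\uu$'s, working from right to left. An initial $\dd$ can then be changed into $\uu$, by \eqref{eq:ends} or by $12 \sim 21$. The $\dd$'s that remain are exactly those that followed a $\uu$ in the original word, so the resulting word depends only on the length and the peak set.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The trivial statistic is plactic-like, and \cref{prop:separate} covers the case $12 \not\sim 21$. So we keep the assumption that $\st$ is nontrivial with $12 \sim 21$. By \cref{lem:ends}, after composing $\st$ with complementation if necessary, we may assume that $u \mapsto [u\bot]$ is nonconstant on length $n-1$. We will show that $\st \equiv \Pk$. By \cref{prop:key,lem:peak}, the relations \eqref{eq:ends} hold and $\Pk \preceq \st$.

We claim that $u \mapsto [u\top]$ and $u \mapsto [\top u]$ are constant on length $n-1$. If the first is not, apply \cref{prop:key} to the complement of $\st$. If the second is not, apply it to the reverse complement of $\st$. In either case we obtain $\omega\uu\uu \sim \omega\uu\dd$ for all $\omega$. Together with $\omega\dd\dd \sim \omega\dd\uu$, this makes $\varphi$ vanish on length $n$, contrary to \cref{lem:nonzero}.

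So among descent words of length $n-1$, those ending with $\uu$ lie in one class, and so do those beginning with $\dd$. The word $\dd\uu^{n-2}$ shows that these are the same class $K$. By \eqref{eq:ends}, $K$ also contains the words that end with $\dd\dd$ or begin with $\uu\uu$. Hence every word outside $K$ both begins and ends with $\uu\dd$.

Taking $W$ increasing in \eqref{eq:uniform}, we see that every class of length $n$ contains a permutation with at most one descent. For a class other than $K$, the descent word of this permutation can only be $\uu\dd$. Therefore $n=3$ and $\st_3 \equiv \Pk_3$. Substring compatibility now gives $\st \preceq \Pk$, so $\st \equiv \Pk$.
\end{proof}

\begin{remark}
The proof uses permutations longer than $n$, and this cannot be avoided. The statistic of Kantarc{\i} O\u{g}uz \cite{Oguz} is bicompatible on lengths at most $4$ and first becomes nontrivial on length $4$, and Tang \cite[\S 4.4]{Tang} found thousands of similar examples on length $5$. By \cref{cor:gap} below, no statistic whose first nontrivial length is $4$ or more extends to a weakly bicompatible statistic on all permutations.
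\end{remark}

\section{Consequences} \label{sec:consequences}

\subsection{The smallest quotients}

Combining \cref{thm:main} with \cref{prop:hopf,prop:descriptions}, we see that the Hopf subalgebras of the dual of $\SSym$ spanned by class sums are those of good congruences, together with the spans of the peak classes and of the valley classes. The coarsest members of this family are as follows.

\begin{corollary} \label{cor:gap}
Every weakly bicompatible statistic other than $\triv$, $\Pk$, and $\Val$ refines $\Des$, so its Hopf algebra maps onto $\QSym$. In particular, the number of classes of length $N \ge 1$ of a weakly bicompatible statistic is $1$, the $N^{\text{th}}$ Fibonacci number, or at least $2^{N-1}$.
\end{corollary}

\begin{proof}
By \cref{thm:main}, such a statistic is plactic-like. If it had $12 \sim 21$, then by insertion compatibility, exchanging two letters of consecutive values would preserve every class, so it would be trivial. Hence $12 \not\sim 21$, and \cref{prop:separate} applies.
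\end{proof}

\subsection{Commutative quotients}

Commutativity can be tested on a single element.

\begin{corollary} \label{cor:commutative}
For a weakly bicompatible statistic $\st$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\st$ is one of $\Des$, $\Pk$, $\Val$, and $\triv$.
\item $\st$ is bicompatible.
\item $\cH_\st$ is commutative.
\item The element $x = [1]$ is central in $\cH_\st$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of the first three conditions implies the next. Assume (iv). By \cref{cor:gap}, we may suppose that $\st \preceq \Des$. Let $Am$ be a permutation in which the letter $m$ exceeds the last letter of $A$, and append a letter $q<m$. The class of $A\top mq$ occurs in $[Amq]x = x[Amq]$. By \cref{lem:distinct}, the only insertion of $\bot$ into $Amq$ with the same descent word as $A\top mq$ is $Amq\bot$. So $A\top mq \sim Amq\bot$, and taking prefixes gives $A\top \sim Am$. By complementation, $A\bot \sim Am$ when $m$ is less than the last letter of $A$. \Cref{lem:criterion} now gives $\st \equiv \Des$.
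\end{proof}

The equivalence of (i) and (ii) is \cite[Conjecture 4.1]{Tang}.

\subsection{Subalgebras of the group algebra}

Let $V_N \subseteq \Q S_N$ be the span of the class sums of $\st$, and write $\circ$ for the product in $\Q S_N$. Solomon \cite{Solomon} proved that $V_N$ is closed under $\circ$ for $\st = \Des$, and Nyman \cite{Nyman} proved this for $\st = \Pk$. We can now show how rare this property is.

We use one more known result \cite{KT,Novelli}. The hypoplactic congruence is a good congruence generated by relations of lengths $3$ and $4$, and two elements of $S_N$ have the same descent set if and only if their inverses are hypoplactically congruent. By \cref{prop:descriptions}, it follows that a plactic-like statistic with $\st_{\le 4} \equiv \Des_{\le 4}$ is equivalent to $\Des$.

\begin{corollary} \label{cor:internal}
Let $\st$ be weakly bicompatible. Then $V_N$ is closed under $\circ$ for every $N$ if and only if $\st$ is one of $\dis$, $\Des$, $\Pk$, $\Val$, and $\triv$.
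\end{corollary}

\begin{proof}
Let $w_0 \in S_N$ be the decreasing permutation. Closure is clear for $\dis$ and $\triv$, and was recalled above for $\Des$ and $\Pk$. If $V$ is the span of the peak classes, then $V \circ w_0 = V$, because reversal permutes these classes. So the span $w_0 \circ V$ of the valley classes is also closed.

Conversely, assume closure. By \cref{cor:gap,prop:separate}, we may suppose that $\st$ is plactic-like and refines $\Des$. In particular, $w_0 \in V_N$.

Suppose first that $\st_3 \not\equiv \Des_3$. Then $132$ or $213$ is a class by itself, and conjugating by $w_0$ shows that both are. For $N \ge 3$, an adjacent transposition in $S_N$ is determined by the patterns of its substrings of length $3$, which are among $123$, $132$, and $213$. Hence it is a class by itself. These transpositions generate $S_N$, so $\st \equiv \dis$.

Now suppose that $\st_3 \equiv \Des_3$. The classes of $\ins \Des_3$ are the ten dual Knuth classes of $S_4$. They are the descent classes, except that the class with descent word $\uu\dd\uu$ splits into $\{1324,1423,2314\}$ and $\{2413,3412\}$, and its complement splits accordingly. If either split persists in $\st_4$, then $2413+3412 \in V_4$, after multiplying by $w_0$ if necessary. However,
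\[
(2413+3412) \circ (2413+3412) = 1234 + 1324 + 4231 + 4321
\]
is not in $V_4$, since $1324 \sim 1423$. So $\st_4 \equiv \Des_4$, and therefore $\st \equiv \Des$.
\end{proof}

\subsection{Beyond permutations}

The same classification problem makes sense for colored permutations \cite{BH} and for words and parking functions, where shuffle compatibility was recently studied by Daugherty and Liang \cite{DL}. We have not treated these cases. Their cliff set, which extends $\Pk$ to words, shows that exceptions to insertion compatibility occur there too, and it would be interesting to find all of them.

\end{document}
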